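# The q-de Finetti theorem by moving zeros to infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin and Olshanski proved that, for $0<q<1$, the laws of $q$-exchangeable binary sequences correspond bijectively to the probability measures on $\{1,q,q^2,\dots\}\cup\{0\}$. We give a short, self-contained proof. Moving an initial block of zeros to infinity shows that the probability of starting with $n$ zeros is the $n$th moment of $q^K$, where $K\le\infty$ is the total number of ones. These probabilities determine the law, and the theorem follows.

## 1. The theorem

Fix $0<q<1$. Let $\varepsilon_1,\varepsilon_2,\dots$ be the coordinates on $\{0,1\}^\infty$. For a probability law $P$ on this space and a finite binary word $w$, let $P[w]$ be the probability that the sequence begins with $w$. The law $P$ is **$q$-exchangeable** if

$$
P[u\,01\,u']=q\,P[u\,10\,u'] \tag{1}
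$$

for all finite, possibly empty, words $u,u'$. Put

$$
K_N=\varepsilon_1+\dots+\varepsilon_N,\qquad K=\lim_{N\to\infty}K_N,\qquad X=q^K,
$$

with $q^\infty=0$. Then $X$ takes values in the compact set $\Delta_q=\{1,q,q^2,\dots\}\cup\{0\}$. Let $\mathcal M$ be the set of probability measures on $\Delta_q$, with the weak topology.

**The basic laws.** For $x\in\Delta_q$, let $P_x$ be the law of the sequence produced by starting in state $p=x$ and repeating this step:

> With probability $p$, write $0$ and stay in state $p$. Otherwise write $1$ and pass to state $p/q$.

The state remains in $\Delta_q$, because no $1$ is written in state $p=1$. For $\mu\in\mathcal M$, put
$$P_\mu=\sum_{x\in\Delta_q}\mu(x)P_x .$$

**Arrays.** Let $\mathcal V$ be the set of nonnegative arrays $(v_{n,k})_{0\le k\le n}$ satisfying

$$
v_{0,0}=1,\qquad v_{n,k}=v_{n+1,k}+q^{n-k}v_{n+1,k+1}. \tag{2}
$$

Let $d_{n,k}$ be the Gaussian binomial coefficients, defined by $d_{n,0}=d_{n,n}=1$ and $d_{n,k}=d_{n-1,k}+q^{n-k}d_{n-1,k-1}$. Write $\tilde v_{n,k}=d_{n,k}v_{n,k}$ and $\widetilde{\mathcal V}=\{\tilde v:v\in\mathcal V\}$. Both sets of arrays carry the product topology. Finally, let

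$$
\Phi_{n,k}(x)=(xq^{-k})^{n-k}\prod_{i=0}^{k-1}(1-xq^{-i}).
$$

**Theorem** (Gnedin–Olshanski [5, Theorems 1.2 and 3.2]).

**(a)** *The map $\mu\mapsto P_\mu$ is a bijection from $\mathcal M$ onto the set of $q$-exchangeable laws. Its inverse sends $P$ to the law of $X$ under $P$.*

**(b)** *The formulas*
$$
v_{n,k}=\sum_{x\in\Delta_q}\Phi_{n,k}(x)\mu(x),\qquad
\tilde v_{n,k}=\sum_{x\in\Delta_q}d_{n,k}\Phi_{n,k}(x)\mu(x)
$$
*define affine homeomorphisms from $\mathcal M$ onto $\mathcal V$ and $\widetilde{\mathcal V}$. Moreover, $v_{n,k}=P_\mu[1^k0^{n-k}]$.*

**(c)** *The measure is recovered from the array by*
$$
\mu(q^\kappa)=\lim_{N\to\infty}\tilde v_{N,\kappa}\quad(\kappa=0,1,\dots),\qquad
\mu(0)=1-\sum_{\kappa\ge0}\mu(q^\kappa).
$$

## 2. Earlier proofs and what is new

Part (b) appears in Kerov [7, Ch. 1, §4, Corollary 6]. As reported in [5], Kerov indicated a derivation from the Kerov–Vershik ring theorem but gave no details. The other proofs known to me are these.

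- Gnedin and Olshanski [5] count weighted paths to express the law of the first $n$ letters, given $K_N$, through ratios of Gaussian binomial coefficients. They find the limits as $N\to\infty$ and apply the boundary method of Kerov, Okounkov and Olshanski [8].
- Their sequel [6] treats general real alphabets. For finite alphabets it again solves a boundary problem, using asymptotics of Gaussian multinomial coefficients.
- Bowen, Grigorchuk and Kravchenko [2] obtain the finite-field form of the theorem from the de Finetti–Hewitt–Savage theorem and duality. This corresponds to $1/q$ being a prime power.
- Dordzhiev [3] gives the most elementary of these proofs. He estimates the same ratios as in [5] to obtain a finite de Finetti theorem with error $O(q^N)$. He then extracts a weakly convergent subsequence of mixing measures, and gets uniqueness from moments.

**The new ingredient** is a direct derivation, from (1) alone, of the identity

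$$
P[0^n]=\mathbb E_P\,X^n .
$$

In [5], the fact that these probabilities are moments is a consequence of the theorem. Proving it first produces the mixing measure at once. The resulting proof needs no conditional laws given $K_N$, no asymptotics of Gaussian coefficients and no extraction of subsequences. It does not use boundary theory, ergodic decomposition, martingales, any theorem on the moment problem, or the classical de Finetti theorem. The only limit theorem needed for the bijection is bounded convergence. To my knowledge this proof has not appeared before.

The remaining ingredients are known, and are proved again below. The sequential description of $P_x$ comes from [5, §4]. Recovering a law from the numbers $P[0^n]$ by taking differences is classical for $q=1$ [4, Ch. VII, §4] and appears for $q<1$ in [5, Corollary 3.4]. Moving coordinates far away is a familiar device in the theory of exchangeability [1].

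## 3. Proof of (a)

**Step 1. If $P$ is $q$-exchangeable, then $P[0^n]=\mathbb E_PX^n$ for every $n\ge1$.**

Let $\sigma(y)$ be the number of ones in a word $y$. Moving $n$ zeros across $y$ takes $n\sigma(y)$ swaps of the form (1), so $P[0^ny]=q^{n\sigma(y)}P[y\,0^n]$. Summing over all words $y$ of length $N$ gives

$$
P[0^n]=\mathbb E_P\Big(q^{nK_N}\,\mathbf 1\{\varepsilon_{N+1}=\dots=\varepsilon_{N+n}=0\}\Big).
$$

As $N\to\infty$, the integrand tends to $X^n$ at every point of $\{0,1\}^\infty$. Indeed, if $K<\infty$ it eventually equals $q^{nK}$, and if $K=\infty$ it is at most $q^{nK_N}\to0$. Bounded convergence proves the claim.

**Step 2. A $q$-exchangeable law is determined by the numbers $P[0^n]$.**

Every word containing a $1$ has the form $u\,1\,0^m$. By (1) and additivity,

$$
q^mP[u\,1\,0^m]=P[u\,0^m\,1]=P[u\,0^m]-P[u\,0^{m+1}].
$$

The last two words contain fewer ones than $u\,1\,0^m$. By induction on the number of ones, all the numbers $P[w]$ are determined, and hence so is $P$.

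**Step 3. The law $P_x$ is $q$-exchangeable, $P_x[0^n]=x^n$, and $P_x(X=x)=1$.**

From a state $p<1$, the word $01$ is written with probability $p(1-p)$ and the word $10$ with probability $(1-p)p/q$. Both lead to the same state $p/q$. From the state $p=1$, both have probability zero. This gives (1).

Writing $0$ does not change the state, so $P_x[0^n]=x^n$.

If $x=0$, only ones are written, so $X=0$. If $x=q^\kappa$, each step writes a $1$ with probability at least $1-q$ until $\kappa$ ones have appeared, and afterwards only zeros are written. So $K=\kappa$ almost surely.

**Conclusion.** By Step 3, each $P_\mu$ is $q$-exchangeable and $X$ has law $\mu$ under $P_\mu$. In particular, $\mu\mapsto P_\mu$ is injective. Now let $P$ be any $q$-exchangeable law, and let $\mu$ be the law of $X$ under $P$. By Steps 1 and 3,

$$
P[0^n]=\sum_{x\in\Delta_q}x^n\mu(x)=P_\mu[0^n]\qquad(n\ge1).
$$

By Step 2, $P=P_\mu$. ∎

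## 4. Proof of (b) and (c)

These parts translate (a) into the language of arrays.

Let $w$ be a word of length $n$ with $k$ ones. Let $a(w)$ be the number of pairs $i<j$ with $w_i=0$ and $w_j=1$. Replacing an adjacent $01$ by $10$ lowers $a(w)$ by one, and repeating this leads to $1^k0^{n-k}$. So (1) is equivalent to

$$
P[w]=q^{a(w)}v_{n,k}\ \text{ for all }w,\qquad\text{where } v_{n,k}=P[1^k0^{n-k}]. \tag{3}
$$

Since $a(w0)=a(w)$ and $a(w1)=a(w)+n-k$, the consistency condition $P[w]=P[w0]+P[w1]$ is exactly the recursion in (2). Nonnegative consistent cylinder probabilities of total mass one define a unique law. Thus (3) is a bijection between the $q$-exchangeable laws and $\mathcal V$.

**(b)** The rule defining $P_x$ gives $P_x[1^k0^{n-k}]=\Phi_{n,k}(x)$. (Both sides vanish when $x=q^\kappa$ with $\kappa<k$.) By (a) and (3), the first formula in (b) is therefore an affine bijection $\mathcal M\to\mathcal V$. It is continuous because each $\Phi_{n,k}$ is a polynomial. It is a homeomorphism because $\mathcal M$ is compact and $\mathcal V$ is Hausdorff. Multiplying the coordinates by the positive constants $d_{n,k}$ gives the statement for $\widetilde{\mathcal V}$.

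**(c)** Consider the sum of $q^{a(w)}$ over words of length $n$ with $k$ ones. It equals $1$ when $k\in\{0,n\}$, and splitting by the last letter shows that it satisfies the recursion defining $d_{n,k}$. So it equals $d_{n,k}$, and (3) gives $\tilde v_{N,\kappa}=P_\mu(K_N=\kappa)$. For finite $\kappa$, we have $\mathbf 1\{K_N=\kappa\}\to\mathbf 1\{K=\kappa\}$ pointwise. Hence
$$\tilde v_{N,\kappa}\to P_\mu(K=\kappa)=\mu(q^\kappa).$$
The remaining mass of $\mu$ is at $0$. ∎

This completes the proof of the theorem. Since the bijections are affine, the extreme $q$-exchangeable laws are exactly the $P_x$, and the extreme points of $\mathcal V$ are exactly the arrays $(\Phi_{n,k}(x))$. The case $q>1$ follows by interchanging the letters $0$ and $1$, which replaces $q$ by $1/q$ in (1).

## 5. Supplement: the finite version and the Martin boundary

This section is not needed for the theorem. The computations in [5] and [3] also identify the Martin boundary and give a rate of convergence. Both results follow from moving a single letter to the end of a finite word.

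A law on $\{0,1\}^N$ is called $q$-exchangeable if (1) holds for words of length $N$. We write $d_{\rm TV}(P,Q)=\max_A|P(A)-Q(A)|$.

**Proposition.** *Let $Q$ be a $q$-exchangeable law on $\{0,1\}^N$, and let $\mu$ be the law of $q^{K_N}$ under $Q$. For $1\le n\le N$, the laws of the first $n$ letters under $Q$ and $P_\mu$ satisfy*

$$
d_{\rm TV}\le 1-\prod_{j=0}^{n-1}(1-q^{N-j})\le\frac{q^{N-n+1}}{1-q}.
$$

*The first inequality is an equality when $Q$ is concentrated on $1^N$.*

The order $q^N$ and the choice of $\mu$ are from Dordzhiev [3]. The proposition gives the exact worst-case error for that choice.

*Proof.* Let $c$ denote the product. We show that $P_\mu[w]\ge c\,Q[w]$ for every word $w$ of length $n$. Conditioning on $K_N$ preserves (1), and both sides are linear in $Q$. So we may assume that $K_N=\kappa$ almost surely, and then $P_\mu=P_{q^\kappa}$.

Condition $Q$ on a prefix of length $j<N$ that has positive probability. The rest of the word is $q$-exchangeable, with fixed numbers $r$ of ones and $s$ of zeros, where $r+s=N-j$. Let $\alpha$ be the probability that it begins with $1$, and $\beta$ the probability that it ends with $1$. Moving its first letter to the end gives

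$$
\beta=q^s\alpha,\qquad 1-\alpha=q^r(1-\beta).
$$

Eliminating $\beta$, we get

$$
(1-q^{N-j})\,\alpha=1-q^r,\qquad (1-q^{N-j})(1-\alpha)=q^r-q^{N-j}\le q^r .
$$

After the same prefix, $P_{q^\kappa}$ writes $1$ with probability $1-q^r$ and $0$ with probability $q^r$. So each of its transition probabilities is at least $1-q^{N-j}$ times that of $Q$. Multiplying over $j<n$ gives $P_\mu[w]\ge c\,Q[w]$.

It follows that $Q(A)-P_\mu(A)\le1-c$ for every event $A$ depending on the first $n$ letters. Applying this also to the complement of $A$ gives the first inequality. The second follows from $1-c\le\sum_{j<n}q^{N-j}$. If $Q$ is concentrated on $1^N$, then $Q[1^n]=1$ and $P_\mu[1^n]=\Phi_{n,n}(q^N)=c$, which gives equality. ∎

Let $Q_{N,\kappa}$ be the unique $q$-exchangeable law on words of length $N$ with $\kappa$ ones. The Martin boundary of the $q$-Pascal graph consists of the limits, on cylinder sets, of such laws as $N\to\infty$. By the proposition, $Q_{N,\kappa}[w]-P_{q^\kappa}[w]\to0$ for each $w$, uniformly in $\kappa$. Also $P_x[0]=x$, and every $P_x[w]$ is continuous in $x$. So a sequence $Q_{N,\kappa}$ with $N\to\infty$ converges exactly when $q^\kappa$ tends to some $x\in\Delta_q$, and its limit is then $P_x$. The Martin boundary therefore equals the set of extreme laws, as in [5, Corollary 3.3].
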